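\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Result}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Condition numbers and the approximate diagonalization of commuting matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{15A27 (Primary) 15A12, 47A55, 32U05 (Secondary)}
\keywords{Commuting matrices, Motzkin--Taussky theorem, Davies' conjecture, eigenvector condition number, border rank}

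\begin{abstract}
By the Motzkin--Taussky theorem, two commuting $n\times n$ contractions can be made simultaneously diagonalizable by a perturbation of any size $\eps>0$.
We determine how badly conditioned the diagonalizing basis has to be.
For a single matrix, a condition number of order $1/\eps$ suffices; this was conjectured by Davies and proved by Banks, Kulkarni, Mukherjee and Srivastava.
We show that for commuting pairs the answer is $\eps^{-\Theta(\sqrt n)}$, with absolute implied constants, throughout the range $n\geq3$, $\eps\leq 1/(8n)$.
For fixed $n$, the optimal exponent lies between $\sqrt{2n}-3$ and $2\sqrt{2n}$, and the analogue of Davies' conjecture fails for every $n\geq 6$.
The upper bound rests on an uncertainty principle for joint eigenvalues, by which the joint spectrum can be moved into general position without losing commutativity.
As an application, we find the worst rate at which rank one terms must diverge when a $3\times n\times n$ tensor of border rank $n$ with an invertible slice is approximated by tensors of rank $n$.
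\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Many arguments in linear algebra, and many algorithms, start by replacing the given matrices with nearby ones that can be diagonalized.
In a proof by continuity this step is free.
In a computation it is not, because errors are magnified by the change of basis.
This leads to the following question.

\vskip 5pt
\begin{center}
{\em If we are allowed to move our matrices only a little, how well conditioned a basis of eigenvectors can we obtain?}
\end{center}
\vskip 5pt

For one matrix the question was raised by Davies \cite{Dav07}.
He measured the accuracy of an approximate diagonalization $A\approx VDV^{-1}$, carried out at precision $\delta$, by the quantity
\begin{equation}\label{eq:davies}
\|V\|\|V^{-1}\|\,\delta+\|A-VDV^{-1}\| ,
\end{equation}
and he conjectured that for every $n\times n$ contraction $A$ this can be made at most $C_n\sqrt\delta$.
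Banks, Kulkarni, Mukherjee and Srivastava \cite{BKMS21} proved the conjecture by adding Gaussian noise to $A$.
They showed that one can achieve $\|A-VDV^{-1}\|\leq\eps$ with $\|V\|\|V^{-1}\|\leq 4n^{3/2}(1+\eps^{-1})$.
Estimates of this kind are the basis of the fast diagonalization algorithm in \cite{BGKS23}.

For two commuting matrices, the very existence of a diagonalizable approximation is a theorem, due to Motzkin and Taussky \cite{MT55} (see also \cite{Ger61}).
It is a standard tool for reducing problems about commuting pairs to the diagonalizable case; see \cite{AM05} for an instance in operator theory, and \cite{OV06} for a systematic study.
Two is the largest number of matrices for which such a theorem is true in all dimensions, since it fails for commuting triples of size $n\geq32$ \cite{Gur92}.

The Motzkin--Taussky theorem says nothing about the diagonalizing basis, and the method of \cite{BKMS21} does not carry over, because noise destroys commutativity.
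One can regard the theorem as a statement about the border rank of a tensor \cite{Str83} and appeal to the general bounds of Lehmkuhl and Lickteig on orders of approximation \cite{LL89}.
For a fixed pair this bounds the condition number by a power of $1/\eps$, but the exponent is exponentially large.
We are not aware of a published estimate for commuting pairs comparable to the one in \cite{BKMS21}.

\subsection{Objective}

We solve Davies' problem for commuting pairs, up to a constant factor in the exponent.
For a pair $T=(A,B)$ of complex $n\times n$ matrices, write $\|T\|=\max(\|A\|,\|B\|)$, where $\|\cdot\|$ is the operator norm, and let
\[
\kappa(T)=\inf\bigl\{\|V\|\|V^{-1}\| \colon V^{-1}AV \text{ and } V^{-1}BV \text{ are diagonal}\bigr\}.
\]
If there is no such $V$ then $\kappa(T)=\infty$.
The quantity to be determined is
\[
K_n(\eps)=\sup_{T}\ \inf\bigl\{\kappa(T')\colon \|T'-T\|\leq\eps\bigr\},
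\]
where $T$ runs over all pairs of commuting $n\times n$ contractions.

The space of polynomials of degree at most $k$ in two variables has dimension $\binom{k+2}{2}$.
Throughout the paper $n\geq3$, and we put
\[
\ell=\max\Bigl\{k\colon \tbinom{k+2}{2}\leq n\Bigr\},\qquad m=\min\Bigl\{k\colon \tbinom{k+2}{2}\geq n\Bigr\}.
\]
Thus $\ell\geq1$ and $\sqrt{2n}-3<\ell\leq m<\sqrt{2n}$.

\begin{maintheorem}[Theorem \ref{thm:main} below]
Let $0<\eps\leq1$ and $q=160n^2m\,\eps^{-2}$. Then
\[
\tfrac13\bigl(2(\ell+1)\eps\bigr)^{-\ell}\ \leq\ K_n(\eps)\ \leq\ 4n\,(8q\log q)^{m}.
\]
In particular, there are absolute constants $c,C>0$ such that
\[
\eps^{-c\sqrt n}\leq K_n(\eps)\leq\eps^{-C\sqrt n}\qquad\text{whenever } \eps\leq\frac1{8n}.
\]
\end{maintheorem}

In other words, in this range the logarithm of the best condition number is of order $\log(1/\eps)$ for one matrix, and of order $\sqrt n\log(1/\eps)$ for two.
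The upper bound is the harder half.
We prove it in a stronger form, in which the perturbation is small in the unnormalized Hilbert--Schmidt norm.

One might suspect that the difference between one matrix and two is caused by joint eigenvalues that cannot be pulled apart.
This is not so: they can always be separated by a distance of order $\eps/n$, up to a logarithm (Proposition \ref{prop:gap}).
The exponent comes from interpolation.
A spectral idempotent is a Lagrange polynomial evaluated at the pair, and $n$ points in general position in the plane require degree about $\sqrt{2n}$.
Our task is therefore to put the joint spectrum in general position, in a quantitative sense, while staying inside the singular variety of commuting pairs.
We do this by maximizing a suitable function on the variety, which requires no information about the singularities.

\subsection{Joint spectra and Levi forms}

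We now fix some notation.
Put $\|T\|_2=(\tr A^*A+\tr B^*B)^{1/2}$, so that $\|T\|\leq\|T\|_2$.

A commuting pair is upper triangular in some orthonormal basis.
The pairs of diagonal entries $z_j=(x_j,y_j)\in\bC^2$ are its {\em joint eigenvalues}, and we call $z=(z_1,\ldots,z_n)\in\bC^{2n}$ its {\em joint spectrum}.
It is determined up to the order of the points, since $\det(I+sA+tB)=\prod_j(1+sx_j+ty_j)$.
A function on $\bC^{2n}$ is {\em symmetric} if it is invariant under permutations of $z_1,\ldots,z_n$, and {\em alternating} if every transposition changes its sign.
By compactness of the unitary group, a continuous symmetric function of the joint spectrum is a continuous function of the commuting pair.
If $\|T\|\leq2$, then $z$ lies in the polydisc
\[
\cD=\{z\in\bC^{2n}\colon |x_j|\leq2,\ |y_j|\leq 2 \text{ for all } j\}.
\]

We call a commuting pair {\em simple} if its joint eigenvalues are distinct.
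This is the case whenever some alternating polynomial does not vanish at $z$.
A simple pair has the form $A=\sum x_jP_j$, $B=\sum y_jP_j$, where the {\em spectral idempotents} $P_j$ have rank one, $P_iP_j=0$ for $i\neq j$, and $\sum P_j=I$.
For any pair of this form,
\begin{equation}\label{eq:kappa}
\kappa(T)\leq\sum_{j=1}^n\|P_j\|.
\end{equation}
Indeed, write $P_j=a_jb_j^*$ with $\|a_j\|^2=\|b_j\|^2=\|P_j\|$.
The matrix $V$ with columns $a_j$ has an inverse with rows $b_j^*$, and both have Hilbert--Schmidt norm $(\sum\|P_j\|)^{1/2}$.

The only substantial result that is used in the proof of the main result is the qualitative theorem itself.

\begin{theorem}[Motzkin and Taussky \cite{MT55}]\label{thm:MT}
Every pair of commuting complex $n\times n$ matrices is a limit of simultaneously diagonalizable pairs.
\end{theorem}

Let $\partial_1,\ldots,\partial_{2n}$ be the holomorphic partial derivatives on $\bC^{2n}$.
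The {\em Levi form} of a smooth real function $u$ is
\[
L_u(z;w)=\partial_s\partial_{\bar s}\,u(z+sw)\big|_{s=0}=\sum_{k,l}\partial_k\bar\partial_lu(z)\,w_k\overline{w_l},
\]
and $u$ is {\em plurisubharmonic} if $L_u\geq0$.
We write a direction in $\bC^{2n}$ as $w=(\xi_1,\eta_1,\ldots,\xi_n,\eta_n)$.

\begin{definition}
The {\em Poisson bracket} of the linear functionals $\phi(w)=\sum(\alpha_j\xi_j+\beta_j\eta_j)$ and $\psi(w)=\sum(\alpha'_j\xi_j+\beta'_j\eta_j)$ is the number
\[
\{\phi,\psi\}=\sum_{j=1}^n(\alpha_j\beta'_j-\beta_j\alpha'_j).
\]
We say that $\phi$ is {\em dominated by $u$ at $z$} if $|\phi(w)|^2\leq L_u(z;w)$ for all $w$.
\end{definition}

\section{An uncertainty principle for joint eigenvalues}

Let $T=(A,B)$ be a simple pair with joint spectrum $z$ and spectral idempotents $P_j$.
For $X\in M_n$ and $w\in\bC^{2n}$, the formula
\begin{equation}\label{eq:curve}
T_s=e^{sX}\Bigl(A+s\sum\xi_jP_j,\ B+s\sum\eta_jP_j\Bigr)e^{-sX},\qquad s\in\bC,
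\end{equation}
defines a holomorphic curve of commuting pairs with joint spectrum $z+sw$.
Its derivative at $s=0$ is
\[
v(X,w)=\Bigl([X,A]+\sum\xi_jP_j,\ [X,B]+\sum\eta_jP_j\Bigr).
\]
The following lemma says that two functions of the joint spectrum that have a large bracket cannot both be insensitive to such perturbations.
It is essential that the norms of the $P_j$ do not appear in it.

\begin{lemma}\label{lem:uncertainty}
Let $T$ be a simple pair, and let $\phi,\psi$ be linear functionals on $\bC^{2n}$ such that
\[
|\phi(w)|\leq c_1\|v(X,w)\|_2\quad\text{and}\quad|\psi(w)|\leq c_2\|v(X,w)\|_2
\]
for all $X$ and $w$. Then $|\{\phi,\psi\}|\leq c_1c_2$.
\end{lemma}

\begin{proof}
By the first inequality, $v(X,w)\mapsto\phi(w)$ is a well defined functional of norm at most $c_1$ on a subspace of $M_n\oplus M_n$.
Hence there are matrices $E,F$ with $\|(E,F)\|_2\leq c_1$ such that
\[
\phi(w)=\tr\Bigl(E\bigl([X,A]+\textstyle\sum\xi_jP_j\bigr)\Bigr)+\tr\Bigl(F\bigl([X,B]+\textstyle\sum\eta_jP_j\bigr)\Bigr)
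\]
for all $X$ and $w$.
Setting $X=0$, we see that the coefficients of $\phi$ are $\alpha_j=\tr(EP_j)$ and $\beta_j=\tr(FP_j)$.
Setting $w=0$, we see that $\tr\bigl(X([A,E]+[B,F])\bigr)=0$ for all $X$, so
\[
[A,E]+[B,F]=0.
\]
Let us write all matrices in a basis of joint eigenvectors.
Then $E_{jj}=\alpha_j$ and $F_{jj}=\beta_j$, and the last equation becomes
\[
(x_i-x_j)E_{ij}+(y_i-y_j)F_{ij}=0.
\]
For $i\neq j$ the vector $z_j-z_i\in\bC^2$ is not zero, so there is a scalar $X_{ij}$ with
\[
(-F_{ij},E_{ij})=X_{ij}\,(x_j-x_i,\ y_j-y_i).
\]
Put $X_{jj}=0$ and $w=(-\beta_1,\alpha_1,\ldots,-\beta_n,\alpha_n)$.
Then $v(X,w)=(-F,E)$ and $\psi(w)=\{\phi,\psi\}$, whence
\[
|\{\phi,\psi\}|\leq c_2\|(-F,E)\|_2\leq c_1c_2.\qedhere
\]
\end{proof}

\begin{remark}
The geometry behind the lemma is well known.
The commutator is the moment map of the conjugation action for the holomorphic symplectic form $\tr(dA\wedge dB)$, and on simple pairs this form descends to $\sum dx_j\wedge dy_j$; see \cite{Nak99}.
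The lemma expresses the compatibility of this form with the Euclidean metric, which is familiar from the hyperk\"ahler quotient construction.
\end{remark}

To apply the lemma we need a nearby pair at which the joint eigenvalues are not too sensitive.
We find it by maximizing a function with a quadratic penalty, as in the smooth variational principle of Borwein and Preiss \cite{BP87}.

\begin{theorem}\label{thm:max}
Let $T$ be a pair of commuting contractions and let $0<\eps\leq1$.
Let $\Delta$ be a nonzero alternating polynomial, and let $u$ be a smooth symmetric function on $\bC^{2n}$ with $0\leq u\leq1$ on $\cD$.
Then there is a commuting pair $T'$ with $\|T'-T\|_2<\eps$ whose joint spectrum $z$ satisfies
\begin{itemize}
\item $\Delta(z)\neq0$,
\item $|\{\phi,\psi\}|\leq2\eps^{-2}$ for all functionals $\phi,\psi$ that are dominated by $u$ at $z$.
\end{itemize}
\end{theorem}

\begin{proof}
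We may assume that $|\Delta|\leq1$ on $\cD$.
Let $\mathcal X$ be the compact set of commuting pairs $T'$ with $\|T'-T\|_2\leq\eps$.
The joint spectrum $z(T')$ of every such pair lies in $\cD$.
By Theorem \ref{thm:MT}, followed by a small change of the eigenvalues, there is $T_1\in\mathcal X$ with $\|T_1-T\|_2\leq\eps/2$ and $\Delta(z(T_1))\neq0$.
Choose $\tau>0$ so small that $\tau\log|\Delta(z(T_1))|>-1/2$, and define $G\colon\mathcal X\to[-\infty,\infty)$ by
\[
G(T')=u(z(T'))-2\eps^{-2}\|T'-T\|_2^2+\tau\log|\Delta(z(T'))|.
\]
This function is upper semicontinuous, so it attains its maximum at some pair $T'$.
We have $G(T_1)>-1$, whereas $G\leq-1$ at all pairs whose distance from $T$ is exactly $\eps$.
Therefore $\|T'-T\|_2<\eps$, and $z=z(T')$ satisfies $\Delta(z)\neq0$.
In particular, $T'$ is simple.

Let $T'_s$ be a curve of the form \eqref{eq:curve} through $T'$.
For small $s$ it stays in $\mathcal X$, and $s\mapsto G(T'_s)$ is a smooth function with a maximum at $0$, so its Laplacian at $0$ is not positive.
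The function $\log|\Delta(z+sw)|$ is harmonic near $0$, and $T'_s$ is holomorphic in $s$.
We conclude that
\[
L_u(z;w)\leq2\eps^{-2}\|v(X,w)\|_2^2\qquad\text{for all } X \text{ and } w.
\]
Thus Lemma \ref{lem:uncertainty} applies to any two functionals dominated by $u$ at $z$, with $c_1=c_2=\sqrt2/\eps$.
\end{proof}

\begin{corollary}\label{cor:laplace}
Let $T$, $\eps$ and $\Delta$ be as in Theorem \ref{thm:max}, and let $h$ be a smooth symmetric plurisubharmonic function with $0\leq h\leq1$ on $\cD$.
Then there is a commuting pair $T'$ with $\|T'-T\|_2<\eps$ whose joint spectrum satisfies $\Delta(z)\neq0$ and
\[
\sum_{k=1}^{2n}\partial_k\bar\partial_kh(z)\leq256\,n^2\eps^{-4}.
\]
\end{corollary}

\begin{proof}
Apply the theorem to $u(z)=\frac12h(z)+\frac1{16n}|z|^2$.
Fix $k$ such that $h_k:=\partial_k\bar\partial_kh(z)>0$, and let $k'$ be the index of the other coordinate of the same point of $\bC^2$.
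Define
\[
\phi(w)=\frac1{\sqrt{2h_k}}\sum_l\partial_l\bar\partial_kh(z)\,w_l,\qquad\psi(w)=\frac{w_{k'}}{4\sqrt n}.
\]
The Cauchy--Schwarz inequality for the positive form $L_h$ gives $|\phi(w)|^2\leq\frac12L_h(z;w)$, so both functionals are dominated by $u$ at $z$.
The coefficient of $w_k$ in $\phi$ is $\sqrt{h_k/2}$.
Hence
\[
\frac{\sqrt{h_k/2}}{4\sqrt n}=|\{\phi,\psi\}|\leq2\eps^{-2},
\]
that is, $h_k\leq128n\eps^{-4}$. Now sum over $k$.
\end{proof}

\section{Moving the joint spectrum into general position}

\subsection{Separating the joint eigenvalues}

We begin with the simplest application of Theorem \ref{thm:max}.
It is not needed for the main result, but it shows how the theorem is used: one chooses $u$ so that its Levi form is large on all the configurations that are to be avoided.

\begin{proposition}\label{prop:gap}
Let $T$ be a pair of commuting contractions, let $0<\eps\leq1$, and let $r>0$ satisfy
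\[
2n^2r^2\log(1+32r^{-2})\leq\eps^2.
\]
Then there is a commuting pair $T'$ with $\|T'-T\|_2<\eps$ whose joint eigenvalues satisfy $|z_i-z_j|>r$ for all $i\neq j$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{thm:max} with $\Delta=\prod_{i<j}(x_i-x_j)$ and
\[
u(z)=b\sum_{i<j}\log\bigl(1+r^{-2}|z_i-z_j|^2\bigr),\qquad b^{-1}=\tbinom n2\log(1+32r^{-2}).
\]
The Levi form of $\log(r^2+|p|^2)$ at $p\in\bC^2$ is at least $r^2(r^2+|p|^2)^{-2}$ times the Euclidean form.
So if $|z_i-z_j|\leq r$, then the functionals $\frac{\sqrt b}{2r}(\xi_i-\xi_j)$ and $\frac{\sqrt b}{2r}(\eta_i-\eta_j)$ are dominated by $u$ at $z$.
Their bracket is $b/(2r^2)$.
It follows that
\[
\eps^2\leq 4r^2/b=2n(n-1)r^2\log(1+32r^{-2}),
\]
contrary to the assumption.
\end{proof}

The pair $T=(0,0)$ shows that the dependence on $\eps$ is optimal, apart from the logarithm.

\subsection{Keeping away from a hypersurface}

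Separated points may still be collinear, and then interpolation requires degree $n-1$.
The next theorem excludes any one prescribed algebraic degeneracy.

\begin{theorem}\label{thm:spread}
Let $T$ be a pair of commuting contractions and let $0<\eps\leq1$.
Let $\Delta$ be a nonzero alternating polynomial of degree $d$, let $q\geq160nd\,\eps^{-2}$, and put $r=(2q\log q)^{-1}$.
Then there is a commuting pair $T'$ with $\|T'-T\|_2<\eps$ whose joint spectrum satisfies $\Delta(z)\neq0$ and
\begin{equation}\label{eq:flat}
\sum_{\alpha}\frac{r^{2|\alpha|}}{\alpha!}\,|\partial^\alpha\Delta(z)|^2\ \leq\ 2\,|\Delta(z)|^2,
\end{equation}
where the sum is over all multi-indices $\alpha\in\{0,1,2,\ldots\}^{2n}$.
\end{theorem}

\begin{proof}
Denote the left hand side of \eqref{eq:flat} by $S(z)$.
The function $S$ is symmetric.
It is strictly positive, because some derivative of $\Delta$ is a nonzero constant.
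Since $S$ is a sum of squared moduli of holomorphic functions, $\log S$ is plurisubharmonic.
Differentiating term by term, we find that
\begin{equation}\label{eq:number}
r^2\sum_k\partial_k\bar\partial_kS=\sum_\alpha|\alpha|\,\frac{r^{2|\alpha|}}{\alpha!}\,|\partial^\alpha\Delta|^2\ \geq\ S-|\Delta|^2 .
\end{equation}

Next we bound the oscillation of $\log S$ on $\cD$.
Give the polynomials of degree at most $d$ the Bargmann--Fock norm $\|f\|^2=\sum_\alpha|\partial^\alpha f(0)|^2/\alpha!$.
In this norm every $\partial_k$ has norm at most $\sqrt d$, and $S(z)=\|f_z\|^2$, where $f_z(\zeta)=\Delta(z+r\zeta)$.
Let $z,z'\in\cD$, and let $D$ be the derivative in the direction $(z'-z)/r$, so that $\|D\|\leq8n\sqrt d/r$.
Taylor's formula gives
\[
\|f_{z'}\|=\Bigl\|\sum_{k=0}^d\frac{D^k}{k!}f_z\Bigr\|\leq e\Bigl(\frac{8n\sqrt d}{r}\Bigr)^d\|f_z\|\leq r^{-2d}\|f_z\|,
\]
where we used $d\geq1$ and $24n\sqrt d\leq1/r$.
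Put $\Lambda=4d\log(1/r)$ and $M=\max_{\cD}S$.
We have shown that $e^{-\Lambda}M\leq S\leq M$ on $\cD$.
Moreover $\Lambda\geq1$, and since $1/r\leq q^2$,
\begin{equation}\label{eq:rLambda}
r\Lambda\leq\frac{4d}{q}\leq\frac{\eps^2}{40n}.
\end{equation}

Now let $g=\log(S/M)$ and $h=e^{g/\Lambda}$.
Then $h$ is smooth, symmetric and plurisubharmonic, and $e^{-1}\leq h\leq1$ on $\cD$.
On $\cD$ we also have
\[
\partial_k\bar\partial_kh=\frac h\Lambda\Bigl(\partial_k\bar\partial_kg+\frac{|\partial_kg|^2}{\Lambda}\Bigr)\geq\frac{h}{\Lambda^2}\bigl(\partial_k\bar\partial_kg+|\partial_kg|^2\bigr)\geq\frac1{e\Lambda^2}\,\frac{\partial_k\bar\partial_kS}{S}.
\]
Let $T'$ be the pair that Corollary \ref{cor:laplace} provides for $h$ and $\Delta$, and let $z$ be its joint spectrum.
By \eqref{eq:number} and \eqref{eq:rLambda},
\[
1-\frac{|\Delta(z)|^2}{S(z)}\leq e\,r^2\Lambda^2\cdot256\,n^2\eps^{-4}\leq\frac{256e}{1600}<\frac12,
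\]
which proves \eqref{eq:flat}.
\end{proof}

\begin{remark}\label{rem:two}
By Taylor's formula and the Cauchy--Schwarz inequality, \eqref{eq:flat} implies
\[
|\Delta(z+w)-\Delta(z)|^2\leq\bigl(e^{|w|^2/r^2}-1\bigr)|\Delta(z)|^2 ,
\]
so $\Delta$ has no zeros within distance $r/2$ of $z$.
Here $r$ is of order $\eps^2$, up to a logarithm, and the exponent $2$ cannot be lowered uniformly in $n$.
To see this, take $T=(J,0)$, where $J$ is the nilpotent Jordan block, and let $\Delta$ be the determinant of the matrix with rows $(1,x_j,\ldots,x_j^{n-2},y_j)$.
Fix $n$ and let $(A',B')$ be a commuting pair within $\eps$ of $T$.
For small $\eps$ the cyclic vector of $J$ remains cyclic for $A'$, so $B'=p(A')$ for a polynomial $p$ of degree less than $n$ with coefficients $O(\eps)$.
Also $x_j=O(\eps^{1/n})$.
Deleting the term of degree $n-1$ from $p$ changes each $y_j$ by $O(\eps^{2-1/n})$ and produces a zero of $\Delta$.
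\end{remark}

\section{Approximating commuting pairs by diagonalizable pairs}

\subsection{The upper bound}

We apply Theorem \ref{thm:spread} to a Vandermonde determinant in two variables.

\begin{proposition}\label{prop:upper}
Let $T$ be a pair of commuting contractions, let $0<\eps\leq1$, and put $q=160n^2m\,\eps^{-2}$.
Then there is a simple pair $T'$ with $\|T'-T\|_2<\eps$ whose spectral idempotents satisfy
\[
\|P_j\|\leq4(8q\log q)^m,\qquad j=1,\ldots,n.
\]
\end{proposition}

\begin{proof}
By the definition of $m$, there are $n$ distinct monomials $\mu_1,\ldots,\mu_n$ in two variables, each of degree at most $m$.
Then $\Delta(z)=\det\bigl(\mu_i(z_j)\bigr)_{i,j}$ is a nonzero alternating polynomial of degree at most $nm$.
Let $T'=(A',B')$, $z$ and $r$ be as in Theorem \ref{thm:spread}.
Fix $j$, and define a polynomial on $\bC^2$ by
\[
f(p)=\frac{\Delta(z_1,\ldots,z_{j-1},p,z_{j+1},\ldots,z_n)}{\Delta(z)}.
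\]
It has degree at most $m$, it equals $1$ at $z_j$, and it vanishes at the other joint eigenvalues.
Therefore
\[
P_j=f(A',B')=\sum_{|\beta|\leq m}\frac{\partial^\beta f(z_j)}{\beta!}\,(A'-x_j)^{\beta_1}(B'-y_j)^{\beta_2}.
\]
Keeping in \eqref{eq:flat} only the derivatives with respect to $z_j$, we obtain
\[
\sum_\beta\frac{r^{2|\beta|}}{\beta!}\,|\partial^\beta f(z_j)|^2\leq2 .
\]
Since $\|A'-x_j\|\leq 4$ and $\|B'-y_j\|\leq4$, the Cauchy--Schwarz inequality yields
\[
\|P_j\|\leq\sqrt2\,\Bigl(\sum_{|\beta|\leq m}\frac{(4/r)^{2|\beta|}}{\beta!}\Bigr)^{1/2}\leq\sqrt2\,e\,(4/r)^m\leq4(8q\log q)^m.\qedhere
\]
\end{proof}

\subsection{The lower bound}

Our example is the familiar pair of multiplication operators on $\bC[x,y]/(x,y)^{\ell+1}$.
Choose orthonormal vectors $e_{ij}\in\bC^n$, indexed by $i,j\geq0$ with $i+j\leq\ell$, and define
\[
A_0e_{ij}=e_{i+1,j},\qquad B_0e_{ij}=e_{i,j+1}\qquad(i+j<\ell).
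\]
Both operators are zero on the vectors $e_{ij}$ with $i+j=\ell$ and on the orthogonal complement of all the $e_{ij}$.
Then $T_0=(A_0,B_0)$ is a pair of commuting partial isometries, and $\|A_0^\ell\|=1$.
A perturbation of size $\eps$ can move the eigenvalues of $A_0$ by $\eps^{1/(\ell+1)}$.
The next lemma shows that joint eigenvalues move much less.

\begin{lemma}\label{lem:rigid}
If $T'$ is a commuting pair with $\|T'-T_0\|\leq\eps$, then every joint eigenvalue $(x,y)$ of $T'$ satisfies $\max(|x|,|y|)\leq2(\ell+1)\eps$.
\end{lemma}

\begin{proof}
By symmetry we may assume that $|x|\geq|y|$ and $x\neq0$.
Let $a$ be a joint unit eigenvector of $T'$ for $(x,y)$.
Then $\|(A_0-x)a\|\leq\eps$ and $\|(B_0-y)a\|\leq\eps$.
The contraction $N=A_0B_0^*$ lowers the second index of $e_{ij}$, so $N^{\ell+1}=0$.
It also satisfies $NB_0=A_0$, and hence
\[
(x-yN)a=(x-A_0)a+N(B_0-y)a .
\]
The right hand side has norm at most $2\eps$, while
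\[
\|(x-yN)^{-1}\|\leq\sum_{k=0}^{\ell}\frac{|y|^k}{|x|^{k+1}}\leq\frac{\ell+1}{|x|}.
\]
Thus $1\leq2(\ell+1)\eps/|x|$.
\end{proof}

\begin{proposition}\label{prop:lower}
If $\eps>0$ and $\|T'-T_0\|\leq\eps$, then $\kappa(T')\geq\frac13\bigl(2(\ell+1)\eps\bigr)^{-\ell}$.
\end{proposition}

\begin{proof}
We may assume that $\kappa(T')$ is finite, so that $T'=(A',B')$ commutes, and that $2(\ell+1)\eps\leq1$.
On the one hand,
\[
\|(A')^\ell\|\geq\|A_0^\ell\|-\bigl((1+\eps)^\ell-1\bigr)\geq2-e^{1/2}>\tfrac13.
\]
On the other hand, Lemma \ref{lem:rigid} gives $\|(A')^\ell\|\leq\kappa(T')\bigl(2(\ell+1)\eps\bigr)^\ell$.
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm:main}
Let $n\geq3$, $0<\eps\leq1$ and $q=160n^2m\,\eps^{-2}$. Then
\begin{equation}\label{eq:main}
\tfrac13\bigl(2(\ell+1)\eps\bigr)^{-\ell}\ \leq\ K_n(\eps)\ \leq\ 4n\,(8q\log q)^{m}.
\end{equation}
If $\eps\leq1/(8n)$, then
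\[
\eps^{-\sqrt n/20}\leq K_n(\eps)\leq\eps^{-16\sqrt n}.
\]
\end{theorem}

\begin{proof}
The lower bound in \eqref{eq:main} is Proposition \ref{prop:lower}, and the upper bound follows from Proposition \ref{prop:upper} and \eqref{eq:kappa}.

Suppose that $\eps\leq1/(8n)\leq 1/24$.
Then $2(\ell+1)\leq\sqrt{8n}\leq\eps^{-1/2}$ and $3\leq\eps^{-0.35}$, so $K_n(\eps)\geq\eps^{-0.15\,\ell}$.
This gives the first inequality, because $4\ell\geq\ell+3>\sqrt{2n}$.
Also $4n\leq\eps^{-1}$ and $8\log q\leq q\leq\eps^{-5}$, so $K_n(\eps)\leq\eps^{-11m}$.
This gives the second inequality, because $m<\sqrt{2n}$.
\end{proof}

For fixed $n$ the two exponents are much closer.
Let
\[
\sigma_n(\delta)=\sup_T\ \inf_{T'}\ \bigl(\kappa(T')\,\delta+\|T-T'\|\bigr),
\]
where $T$ runs over the pairs of commuting contractions, be the version for pairs of Davies' quantity \eqref{eq:davies}.

\begin{corollary}\label{cor:exponent}
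There are a rational number $\gamma_n$ and a constant $c_n>0$ such that $\eps^{\gamma_n}K_n(\eps)\to c_n$ as $\eps\to0$, and
\[
\sqrt{2n}-3<\ell\leq\gamma_n\leq2m<2\sqrt{2n}.
\]
Moreover, there are constants $c_n',C_n>0$ such that for all small $\delta>0$,
\[
c_n'\,\delta^{1/(\ell+1)}\leq\sigma_n(\delta)\leq C_n\,\delta^{1/(2m+1)}.
\]
In particular, the estimate $\sigma_n(\delta)=O(\sqrt\delta)$ fails for every $n\geq6$.
\end{corollary}

\begin{proof}
By the Tarski--Seidenberg theorem, $K_n$ is a semialgebraic function of $\eps$.
A positive semialgebraic function is asymptotic at $0$ to a constant times a rational power \cite{BCR98}, and \eqref{eq:main} locates the exponent.
The upper bound on $\sigma_n$ follows by taking $\eps=\delta^{1/(2m+1)}$.
For the lower bound take $T=T_0$ and $\eps=\delta^{1/(\ell+1)}$.
Either $\|T'-T_0\|>\eps$, or else $\kappa(T')\delta\geq\frac13(2\ell+2)^{-\ell}\eps$ by Proposition \ref{prop:lower}.
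Finally, $\ell\geq2$ when $n\geq6$.
\end{proof}

\begin{remark}
Two finer questions remain open.
First, we have not determined the exact value of $\gamma_n$.
Our bounds differ asymptotically by a factor of $2$, which comes from the exponent discussed in Remark \ref{rem:two}.
Second, the lower bound in \eqref{eq:main} is trivial when $\eps$ is fixed and $n\to\infty$.
In that regime we obtain only the upper bound $\exp(O(\sqrt n\log n))$.
\end{remark}

\begin{example}
When a tensor is approximated by tensors of smaller rank, the rank one terms of the approximations diverge \cite{dSL08}.
Our results give the worst rate of divergence for the tensors
\[
\Theta_T=e_0\otimes I+e_1\otimes A+e_2\otimes B\ \in\ \bC^3\otimes M_n,
\]
where $T=(A,B)$ is a pair of commuting contractions.
By Strassen's commutation equations \cite{Str83}, every $3\times n\times n$ tensor of border rank $n$ that has an invertible slice takes this form in suitable bases.
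We use the Euclidean norm on tensors.

If $T'$ is the pair from Proposition \ref{prop:upper}, then
\[
\Theta_{T'}=\sum_{j=1}^n(e_0+x_je_1+y_je_2)\otimes P_j
\]
is within $\eps$ of $\Theta_T$, and each of its terms has norm at most $12(8q\log q)^m$.

Conversely, let $\eps\leq1/2$, and suppose that $\sum_{j=1}^n g_j\otimes R_j$ is within $\eps$ of $\Theta_{T_0}$, where $g_j=(g_{j0},g_{j1},g_{j2})\in\bC^3$ and each $R_j$ has rank at most one.
Let $I',A',B'$ be its three slices.
Then $I'$ is invertible and $\|(I')^{-1}\|\leq2$.
The $n$ matrices $Q_j=g_{j0}R_j(I')^{-1}$ have rank at most one and sum to $I$.
Hence they are rank one idempotents with $Q_iQ_j=0$ for $i\neq j$, and in particular $g_{j0}\neq0$.
Both entries of the pair $(A'(I')^{-1},B'(I')^{-1})$ are linear combinations of the $Q_j$, and this pair is within $4\eps$ of $T_0$.
Since $\|Q_j\|\leq2\|g_j\otimes R_j\|$, it follows from \eqref{eq:kappa} and Proposition \ref{prop:lower} that
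\[
\max_j\|g_j\otimes R_j\|\geq\frac1{6n}\bigl(8(\ell+1)\eps\bigr)^{-\ell}.
\]
Thus, as $\eps\to0$, terms of size $\eps^{-O(\sqrt n)}$ always suffice for an approximation of rank $n$ with error $\eps$, and terms of size $\eps^{-\Omega(\sqrt n)}$ are sometimes necessary.
\end{example}

\end{document}
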